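# Generalized Line Spectral Estimation from an Optimal Number of Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Generalized line spectral estimation* asks for a mixture of $S$ sinusoids with continuous frequencies, given $M$ linear measurements of its $L^d$ equispaced samples. For isotropic measurements with coherence $\mu$, the theorem of Heckel and Soltanolkotabi guarantees recovery by atomic norm minimization from order $\mu S\log^2(L/\delta)$ measurements, with probability $1-\delta$, if the frequencies are well separated and the signs are random. We prove that order $\mu S\log(L/\delta)$ measurements suffice for arbitrary signs, and we give a matching lower bound for this program. The result holds in every dimension, is stable under noise, and covers every set of frequencies that can be resolved from complete data of slightly smaller bandwidth. With additional logarithmic factors, one matrix recovers all such mixtures at once. This last statement also holds for MIMO radar matrices.

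## 1 Introduction

Locations, delays and Doppler shifts vary continuously, so the signals they generate are sparse in a continuously indexed dictionary. Candès and Fernandez-Granda [CF14] showed that convex optimization identifies a mixture of separated sinusoids from $L$ consecutive samples. Tang, Bhaskar, Shah and Recht [TBSR13] showed that about $S\log(S/\delta)\log(L/\delta)$ random samples are enough when the $S$ coefficients have random signs. Heckel and Soltanolkotabi [HS16, Thm. 1] treated general isotropic measurements of coherence $\mu$. Their theorem also assumes random signs, and it requires order $\mu S\log^2(L/\delta)$ measurements.

The closest later work is that of Poon, Keriven and Peyré [PKP23], who removed the random signs by extending the golfing scheme of Gross [Gro11]. For Fourier samples drawn from a tapered density in fixed dimension, they need order
$$S\big(\log S\,\log(S/\delta)+\log(L/\delta)\big)$$
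samples. This is the best bound for arbitrary signs that we know of. It is still of order $S\log^2L$ when $S$ is a power of $L$, whereas one logarithm suffices for sparsity in an orthonormal basis [CP11].

This paper closes that gap. Our constants depend on the dimension, and unlike [PKP23] we do not try to keep this dependence polynomial.

### 1.1 The estimation problem

Let $N\ge1$ be an integer, $L=2N+1$ and $n=L^d$. For $r\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$, define the unit vector $f(r)\in\mathbb C^n$ by
$$[f(r)]_p=n^{-1/2}e^{i2\pi p\cdot r},\qquad p\in\{-N,\dots,N\}^d .$$
We wish to recover
$$z=\sum_{k=1}^S b_kf(r_k),\qquad b_k\in\mathbb C\setminus\{0\},\tag{1}$$
from $y=Az\in\mathbb C^M$, or from a noisy version of $y$.

### 1.2 Which mixtures?

Let $\mathcal P_t$ be the space of trigonometric polynomials on $\mathbb T^d$ with frequencies $\|p\|_\infty\le t$.

**Definition.** The set $\{r_1,\dots,r_S\}$ is *resolvable at degree $t$* if, for all $u_1,\dots,u_S$ of modulus one, some $Q\in\mathcal P_t$ satisfies $\|Q\|_\infty\le1$ and $Q(r_k)=u_k$ for all $k$.

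By duality, resolvability at degree $N$ says that (1) is a decomposition of least $\ell_1$-norm for every choice of coefficients. Without it, the convex approach misidentifies some mixture on this set even when $A=I$. We assume only slightly more, namely that for a fixed $\epsilon\in(0,1)$,
$$\{r_1,\dots,r_S\}\text{ is resolvable at degree }(1-\epsilon)N.\tag{2}$$
Separation implies resolvability. Below, distances wrap around, and $\operatorname{dist}(r)=\min_k\|r-r_k\|_2$.

**Proposition 1.** *Let $t\ge2\sqrt d$, and suppose $\|r_k-r_l\|_\infty\ge2\sqrt d/t$ for $k\ne l$. For all unimodular $u_k$ there is $Q\in\mathcal P_t$ with*
$$Q(r_k)=u_k,\qquad |Q(r)|\le1-0.01\min\{1,t^2\operatorname{dist}(r)^2\}.$$

Thus separation $\Delta/N$ implies (2) for any fixed $\Delta>2\sqrt d$ and $N\ge\Delta$. For $d=3$ one may take $\Delta=3.5$, where [HS16] takes $\Delta=5$. For $d=1$, Fernandez-Granda [Fer16] proved that separation $1.26/t$ implies resolvability at integer degree $t\ge1000$. So any $\Delta>1.26$ is allowed for large $N$.

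### 1.3 Which measurements?

The rows of $A$ are $a_j^H/\sqrt M$, where $a_1,\dots,a_M\in\mathbb C^n$ are independent and obey
$$\mathbb E\,a_ja_j^H=I,\qquad \sup_r|f(r)^Ha_j|^2\le\mu\quad\text{almost surely}.\tag{3}$$
These are the *isotropy* and *incoherence* properties. Together they force $\mu\ge1$. Uniform sampling of the entries of $z$ has $\mu=1$.

In our normalization, [HS16] assumes $\|a_j\|_1^2\le n\mu$. This implies the incoherence condition in (3), which involves only the atoms.

### 1.4 Outline

Section 2 describes the convex program. Section 3 states the results, and Section 4 draws a consequence for fine grids. Sections 5 and 6 prove the upper and lower bounds. The appendices contain the deterministic constructions.

### 1.5 Notation

Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ depend only on $d$ and $\epsilon$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. The standard basis vectors are $e_p$.

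## 2 Estimation via atomic norm minimization

The atomic norm is $\|v\|_{\mathcal A}=\inf\{\sum_i|c_i|:v=\sum_ic_if(s_i)\}$. We study
$$\mathrm{AN}_\eta(y):\qquad\text{minimize }\|\tilde z\|_{\mathcal A}\quad\text{subject to}\quad\|A\tilde z-y\|_2\le\eta .$$
The case $\eta=0$ is the program of [HS16].

Put $\hat v(r)=f(r)^Hv$. The map $v\mapsto\hat v$ identifies $\mathbb C^n$ with $\mathcal P_N$, and the dual of the atomic norm is $\|v\|_*=\|\hat v\|_\infty$. Since the atoms are unit vectors and $v=n\int\hat v(r)f(r)\,dr$,
$$\|v\|_2\le\|v\|_{\mathcal A}\le n\|\hat v\|_{L^1},\qquad\|v\|_2^2=n\|\hat v\|_{L^2}^2.\tag{4}$$

Bernstein's inequality states that $\|\partial_iP\|_\infty\le2\pi t\|P\|_\infty$ for $P\in\mathcal P_t$. Let $\Omega$ be the uniform grid with $\lceil2\pi dN\rceil$ points per coordinate. Bernstein's inequality and duality give, respectively,
$$\|v\|_*\le2\max_{g\in\Omega}|\hat v(g)|,\qquad v=\sum_{g\in\Omega}c_gf(g)\ \text{ for some $c$ with }\|c\|_1\le2\|v\|_{\mathcal A}.\tag{5}$$

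## 3 Main results

### 3.1 Isotropic and incoherent matrices

**Theorem 1.** *Let $A$ obey (3). Fix a mixture (1) with arbitrary coefficients and frequencies obeying (2). Let $\delta\in(0,1)$ and suppose that*
$$M\ge C\mu S\log(L/\delta).\tag{6}$$
*Then, with probability at least $1-\delta$, $z$ is the unique minimizer of $\mathrm{AN}_0(Az)$. On the same event, for all $z'\in\mathbb C^n$ and all $y,\eta$ with $\|y-A(z+z')\|_2\le\eta$, every minimizer $\tilde z$ of $\mathrm{AN}_\eta(y)$ obeys*
$$\|\tilde z-z\|_2\le C\big(\sqrt S\,\eta+\|z'\|_{\mathcal A}\big).\tag{7}$$

Compared with [HS16, Thm. 1], this removes one logarithm and the random signs, and it weakens both the separation and the incoherence assumptions.

### 3.2 A matching lower bound

Consider the following rows. With probability $1/\mu$, let $a_j=\sqrt{\mu n}\,e_p$ with $p$ uniform, and otherwise let $a_j=0$. They obey (3), and also the stronger condition of [HS16]. For $\mu=1$ this is uniform sampling.

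**Theorem 2.** *Let $d\ge1$, $\mu\ge1$, $16\le S\le N$ and $0<\delta<1/2$, and let $A$ have the rows just described. There is a mixture $z$ of $S$ sinusoids, with separation $1/S$ and resolvable at degree $S$, with the following property. If $z$ minimizes $\mathrm{AN}_0(Az)$ with probability at least $1-\delta$, then*
$$M\ge c\mu S\log(L/\delta),$$
*where $c>0$ is an absolute constant.*

Hence the joint dependence on $\mu,S,L,\delta$ in (6) is optimal for atomic norm minimization. The theorem makes no claim about other algorithms.

### 3.3 Uniform recovery and MIMO radar matrices

Say that $A$ *recovers uniformly at order $S$* if the following holds for every mixture $z$ with at most $S$ frequencies obeying (2): whenever $\|y-Az\|_2\le\eta$, every minimizer $\tilde z$ of $\mathrm{AN}_\eta(y)$ satisfies $\|\tilde z-z\|_2\le3\eta$.

**Theorem 3.** *Let the $a_j$ be identically distributed and obey (3). If*
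$$M\ge C\mu S\big(\log^2(2\mu S)\log L+\log(1/\delta)\big),$$
*then $A$ recovers uniformly at order $S$ with probability at least $1-\delta$.*

In the MIMO radar model of [HS16], $d=3$ and there are $N_T$ transmit and $N_R$ receive antennas, with $N_TN_R=L$. Let $F$ be the unitary DFT matrix of size $L$, and let $D_\nu=\operatorname{diag}(e^{i2\pi p\nu})_{|p|\le N}$. Let $B_\beta$ have entries $e^{i2\pi(lN_T+j-N)\beta}$ for $0\le l<N_R$ and $0\le j<N_T$. Up to normalization, the measurement matrix is given by
$$Af(\beta,\tau,\nu)=L^{-1}\big(B_\beta\otimes D_\nu F^HD_\tau F\big)x,\tag{8}$$
where the standard Gaussian vector $x\in\mathbb R^{N_TL}$ contains the probing signals.

**Theorem 4.** *If $L\ge CS(\log^4L+\log(1/\delta))$, then the matrix (8) recovers uniformly at order $S$ with probability at least $1-\delta$.*

The condition in [HS16, Thm. 3] is $L\ge CS\log^3(L/\delta)$, for one scene with random signs. See also [KRD20] for the single-antenna case. Theorem 4 uses one more factor of $\log L$ and covers all scenes and all signs simultaneously.

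## 4 Recovery on a fine grid

The frequencies and coefficients are determined along with $z$.

**Corollary 1.** *There is $N_1=N_1(d,\epsilon)$ such that, for $N\ge N_1$ and on the event of Theorem 1, the following holds. If $Az=\sum_ic_iAf(s_i)$ with distinct $s_i$, nonzero $c_i$ and $\sum|c_i|\le\sum|b_k|$, then $\{(c_i,s_i)\}=\{(b_k,r_k)\}$.*

In particular, under (6), $\ell_1$-minimization succeeds on every grid that contains the frequencies, however fine it is.

## 5 Proofs of Theorems 1, 3 and 4

### 5.1 A dual certificate for complete data

The next lemma contains all that we need about the frequencies. It is proved in Appendix A. Inequality (10) is related to the near and far region estimates of Tang, Bhaskar and Recht [TBR15].

**Lemma 1.** *There are $\kappa\ge1$, $\gamma\in(0,1]$ and $N_1$, depending only on $d$ and $\epsilon$, with the following property. For every mixture (1) obeying (2), there are a linear projection $\Pi$ on $\mathbb C^n$, not necessarily orthogonal, and a vector $q=\Pi q$ with $\hat q(r_k)=b_k/|b_k|$, such that for all $v$,*
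$$\|\Pi v\|_2\le\sqrt{\kappa S}\,\|v\|_*,\qquad\|\Pi v\|_{\mathcal A}\le\sqrt{\kappa S}\,\|v\|_2,\tag{9}$$
$$|q^Hv|+\gamma\|(I-\Pi^H)v\|_{\mathcal A}\le\|v\|_{\mathcal A}.\tag{10}$$
*If $N\ge N_1$, then also $|\hat q(r)|<1$ for $r\notin\{r_k\}$.*

Write $\rho=\sqrt{\kappa S}$ and $h_\perp=(I-\Pi^H)h$. By (10), $\|q\|_*\le1$, and so $\|q\|_2\le\rho$ by (9).

We have $q^Hz=\sum|b_k|\ge\|z\|_{\mathcal A}$. Thus (10) forces $q^Hz=\|z\|_{\mathcal A}$ and $z_\perp=0$. Applying (10) to $z+h$ gives
$$\gamma\|h_\perp\|_{\mathcal A}\le|q^Hh|+\|z+h\|_{\mathcal A}-\|z\|_{\mathcal A}\qquad\text{for all }h.\tag{11}$$
Resolvability also makes the $f(r_k)$ linearly independent, so $S\le n$.

### 5.2 Proof of Theorem 1: Isotropic and incoherent matrices

We approximate $q$ from the row space of $A$, as in the golfing scheme [Gro11, CP11, PKP23]. That scheme works with batches of rows, as does its recent adaptive form in [CJWX26]. We instead use one row at a time, as in the randomized Kaczmarz method [SV09], and we cap the length of each step. The accumulated error is then a single martingale with small increments.

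Put $K=\kappa\mu S$. By (3) and (9),
$$\|\Pi a_j\|_2^2\le K,\qquad|a_j^Hw|^2\le K\|w\|_2^2\quad\text{for }w\in\operatorname{ran}\Pi.\tag{12}$$
Let $\tau=32K\rho/M$ and $w_0=q$. For $j=1,\dots,M$, define
$$\sigma_j=\frac1{4K(1+\|w_{j-1}\|_2/\tau)},\qquad v_j=\sigma_jw_{j-1},\qquad w_j=w_{j-1}-\Pi a_ja_j^Hv_j .$$
The vectors $v_j,w_j$ lie in $\operatorname{ran}\Pi$. Moreover, $v_j$ depends only on $a_1,\dots,a_{j-1}$, and
$$\|v_j\|_2\le\tau/(4K)=8\rho/M.\tag{13}$$

Set $\lambda_j=\sqrt M\,a_j^Hv_j$ and $\xi=\sum_j(a_ja_j^H-I)v_j$. Then $\Pi A^H\lambda=q-w_M$ and $(I-\Pi)A^H\lambda=(I-\Pi)\xi$. Therefore
$$q=A^H\lambda-(I-\Pi)\xi+w_M.\tag{14}$$
Let $\mathbb E_j$ denote expectation given $a_1,\dots,a_{j-1}$.

**Step 1: The residual $w_M$ is small.** We use the potential $V(x)=xe^{x/\tau}$. Write $x=\|w_{j-1}\|_2$, $x'=\|w_j\|_2$ and $\sigma=\sigma_j$. If $x=0$, the iteration stays at zero, so suppose $x>0$. By isotropy and (12),
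$$\mathbb E_jx'^2\le(1-2\sigma+K\sigma^2)x^2\le(1-\sigma)x^2 .$$
Hence $\mathbb E_jx'\le(1-\sigma/2)x$. Also $|x'-x|\le\sigma\sqrt K\,|a_j^Hw_{j-1}|$. The variable
$$Y=(x'-x)\Big(\frac1x+\frac1\tau\Big)=\frac{x'-x}{4K\sigma x}$$
therefore satisfies
$$|Y|\le\frac14,\qquad\mathbb E_jY\le-\frac1{8K},\qquad\mathbb E_jY^2\le\frac1{16K}.$$
Since $x'/x\le e^{(x'-x)/x}$, we have $V(x')\le V(x)e^Y\le V(x)(1+Y+Y^2)$. Thus $\mathbb E_jV(x')\le(1-\frac1{16K})V(x)$, and
$$\mathbb E\|w_M\|_2\le V(\rho)e^{-M/(16K)}=\rho e^{-M/(32K)} .$$
By Markov's inequality, $\|w_M\|_2\le\gamma/24$ except with probability $(24\rho/\gamma)e^{-M/(32K)}$.

**Step 2: The martingale $\xi$ is small.** Freedman's inequality [Fre75] applies to a real martingale started at zero, with increments bounded by $b$ and total conditional variance at most $s^2$. It states that the final value exceeds $t$ in modulus with probability at most $2\exp(-t^2/(2s^2+2bt/3))$.

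Fix $g\in\Omega$. The increments of $\hat\xi(g)$ are the conditionally centered variables $\hat a_j(g)\,a_j^Hv_j$. By (12) and (13), they are bounded by $2\sqrt{\mu K}\cdot8\rho/M=16K/M$. Their conditional variances sum to at most $\mu\sum_j\|v_j\|_2^2\le64K/M$.

Apply Freedman's inequality to the real and imaginary parts with $t=\gamma/12$, and use (5). This gives $\|\xi\|_*\le\gamma/4$ except with probability $4|\Omega|e^{-cM/K}$.

**Step 3: Bounds on $\lambda$ and $A$.** Let $Z_j\in[0,1]$ be adapted, with $\mathbb E_jZ_j\le p$. Then $\mathbb Ee^{\sum Z_j}\le e^{(e-1)Mp}$, so
$$\mathbb P\Big[\sum_jZ_j\ge3Mp\Big]\le e^{-Mp}.\tag{15}$$

First take $Z_j=|a_j^Hv_j|^2/(K(8\rho/M)^2)$ and $p=1/K$. This gives $\|\lambda\|_2^2\le192\rho^2$, hence $\|\lambda\|_2\le14\rho$, except with probability $e^{-M/K}$.

Next take $Z_j=|\hat a_j(g)|^2/\mu$ and $p=1/\mu$. This gives $\|Af(g)\|_2^2\le3$ for all $g\in\Omega$, except with probability $|\Omega|e^{-M/\mu}$. By (5), we then have
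$$\|Av\|_2\le2\sqrt3\,\|v\|_{\mathcal A}\qquad\text{for all }v.\tag{16}$$

Finally, let $P_T$ be the orthogonal projection onto $T=\operatorname{ran}\Pi^H=(\ker\Pi)^\perp$. Since $P_T=P_T\Pi$, we have $\|P_Ta_j\|_2^2\le K$. The operators $P_Ta_ja_j^HP_T$ on $T$ are independent and positive semidefinite, with mean $I$ and norm at most $K$. By the matrix Chernoff bound [Tro12, Thm. 1.1], their sum has an eigenvalue below $M/2$ with probability at most $ne^{-M/(8K)}$.

Outside that event, $\|v\|_2\le\sqrt2\|Av\|_2$ on $T$. As $h-h_\perp\in T$, (4) and (16) give
$$\|h\|_2\le\sqrt2\|A(h-h_\perp)\|_2+\|h_\perp\|_2\le\sqrt2\|Ah\|_2+6\|h_\perp\|_{\mathcal A}\qquad\text{for all }h.\tag{17}$$

**Step 4: Conclusion.** The failure probabilities sum to at most $CL^de^{-cM/(\mu S)}$, which is at most $\delta$ under (6). On the remaining event, (14) and (17) give, for all $h$,
$$|q^Hh|\le14\rho\|Ah\|_2+\frac\gamma4\|h_\perp\|_{\mathcal A}+\frac\gamma{24}\|h\|_2\le15\rho\|Ah\|_2+\frac\gamma2\|h_\perp\|_{\mathcal A}.$$

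Take $h=\tilde z-z$. Since $z+z'$ is feasible, $\|z+h\|_{\mathcal A}\le\|z\|_{\mathcal A}+\|z'\|_{\mathcal A}$. Then (11) yields
$$\frac\gamma2\|h_\perp\|_{\mathcal A}\le15\rho\|Ah\|_2+\|z'\|_{\mathcal A}.$$
By (16), $\|Ah\|_2\le2\eta+2\sqrt3\|z'\|_{\mathcal A}$. Substituting both bounds into (17) proves (7). Exact recovery is the case $\eta=0$, $z'=0$. ∎

*Proof of Corollary 1.* The vector $\sum c_if(s_i)$ is feasible and has atomic norm at most $\sum|b_k|=\|z\|_{\mathcal A}$, so it equals $z$. Then $\sum|c_i|\le q^Hz\le\sum|c_i||\hat q(s_i)|$. Hence each $s_i$ is one of the $r_k$. Linear independence of the $f(r_k)$ determines the coefficients. ∎

### 5.3 Proofs of Theorems 3 and 4: Uniform recovery

The first bound in (9) is equivalent by duality to $\|\Pi^Hh\|_{\mathcal A}\le\rho\|h\|_2$. If $\|z+h\|_{\mathcal A}\le\|z\|_{\mathcal A}$, then (11) gives $\|h_\perp\|_{\mathcal A}\le\rho\|h\|_2/\gamma$. So, for every admissible $z$, the error $h=\tilde z-z$ is a multiple of an element of the single set
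$$\mathcal C=\{h:\|h\|_2=1,\ \|h\|_{\mathcal A}\le2\rho/\gamma\}.$$
Since $\|A(\tilde z-z)\|_2\le2\eta$, it suffices to prove that $\|Ah\|_2^2\ge1/2$ on $\mathcal C$.

*Proof of Theorem 3.* We use [BDJR21, Thm. 1.1]. Let $X_j\in\mathbb C^D$ be i.i.d. with coordinates bounded by $\sqrt\mu$, and let $\mathcal T\subset\{c:\|c\|_1\le\sqrt s\}$. Let $\theta>0$ be below an absolute constant, and suppose $M\ge C\theta^{-2}\mu s\log(eD)\log^2(\mu s/\theta)$. Then, with probability at least $1-2e^{-\theta^2M/(\mu s)}$,
$$\sup_{c\in\mathcal T}\Big|\frac1M\sum_j|X_j^Hc|^2-\mathbb E|X_1^Hc|^2\Big|\le C\theta\Big(1+\sup_{c\in\mathcal T}\mathbb E|X_1^Hc|^2\Big).$$

Take $X_j=(\hat a_j(g))_{g\in\Omega}$. Let $\mathcal T$ consist of the coefficient vectors that (5) provides for $h\in\mathcal C$, so that $s\lesssim S$. Then $X_j^Hc=a_j^Hh$ has second moment one. A small constant $\theta$ gives the claim. ∎

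*Proof of Theorem 4.* For $p_1=lN_T+j-N$, put
$$E_p=\sqrt L\,[F^H]_{p_3p_2}\,(e_le_j^T)\otimes(e_{p_3}e_{p_2}^TF),\qquad H(h)=\sum_ph_pE_p .$$
Then (8) says that $Ah=H(h)x$. The $E_p$ are orthonormal, so $\|H(h)\|_F=\|h\|_2$. Since $B_\beta$ has rank one, $\|H(f(r))\|=L^{-1/2}$.

By (5), the set $\mathcal H=H(\mathcal C)$ lies in the convex hull of $4|\Omega|$ matrices of operator norm $R\lesssim\sqrt{S/L}$. We bound its covering numbers $\mathcal N(u)$ in operator norm by Maurey's method, as in [KMR14]. By symmetrization and the matrix Khintchine inequality, each point of this hull is within $CR\sqrt{(\log L)/k}$ of an average of $k$ of these matrices. Together with the volume bound, this gives
$$\log\mathcal N(u)\lesssim\min\big\{(R/u)^2\log^2L,\ L^3\log(1+2R/u)\big\},\qquad0<u\le R.$$
Dudley's integral, split at $u=R/L^2$, bounds Talagrand's functional by $\Gamma:=\gamma_2(\mathcal H,\|\cdot\|)\lesssim R\log^2L$.

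For a set with Frobenius radius one and operator radius at most $R$, [KMR14, Thm. 3.1] states that
$$\mathbb P\Big[\sup_{H\in\mathcal H}\big|\|Hx\|_2^2-\|H\|_F^2\big|\ge C(\Gamma^2+\Gamma+R)+t\Big]\le2\exp\Big(-c\min\Big\{\frac{t^2}{R^2(1+\Gamma)^2},\frac t{R^2}\Big\}\Big).$$
Under the hypothesis on $L$, we have $C(\Gamma^2+\Gamma+R)\le1/4$, and the right side at $t=1/4$ is at most $\delta$. ∎

## 6 Proof of Theorem 2

For $0\le k<S$, take $r_k=(k/S,0,\dots,0)$ and $b_k=e^{i\pi k(k+S)/S}$. The translates by $k/S$ of the Fejér kernel $(\sin\pi St/(S\sin\pi t))^2$ are nonnegative, sum to one, and equal one at their centers. Hence the set is resolvable at degree $S$, and $\|z\|_{\mathcal A}=S$.

We construct feasible vectors of smaller norm. It suffices to do so for $d=1$, since the construction can be tensored with the zero-frequency atom in the other coordinates.

Write $z_p=\zeta_p/\sqrt L$, where $\zeta_p=\sum_kb_ke^{i2\pi pk/S}$. The sequence $b_k$ is $S$-periodic, and its cyclic autocorrelation vanishes at every nonzero shift. So $|\zeta_p|=\sqrt S$ for all $p$.

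**Step 1: Every residue class must be sampled.** This step adapts the Dirac comb example of [CRT06]. Suppose some class modulo $S$ contains no sample, and set $\zeta$ to zero on that class. The result is a feasible mixture on the same frequencies. By Parseval's identity its coefficients have squared $\ell_2$-norm $S-1$, so its atomic norm is at most $\sqrt{S(S-1)}<S$.

Let $X$ count the unsampled classes. One row hits a given class with probability at most $2/(\mu S)$, so $\mathbb EX\ge Se^{-4M/(\mu S)}$. The events that two distinct classes are missed are negatively correlated. Hence $\mathbb EX^2\le\mathbb EX+(\mathbb EX)^2$, and
$$\mathbb P[X>0]\ge\frac{\mathbb EX}{1+\mathbb EX}.$$
This exceeds $\delta$ if $\mathbb EX\ge2\delta$. Success with probability $1-\delta$ therefore requires
$$M\ge\tfrac14\mu S\log\frac S{2\delta}\ge\tfrac18\mu S\log(S/\delta).\tag{18}$$

**Step 2: A competitor built from a Riesz product.** Suppose that $L\ge\max\{L_0,S^{20}\}$ for a large absolute constant $L_0$, and that $M\le\mu S\log L/320$. We show that $z$ fails to be a minimizer with probability at least $1/2$.

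By Markov's inequality, the number $m$ of nonzero rows is at most $S\log L/80$ with probability at least $3/4$. Condition on such an $m$. The sampled positions $p_1,\dots,p_m$ are then independent and uniform.

Let $J=\lceil\sqrt L\rceil$, $\theta=4/\sqrt S\le1$ and $\Theta=\{(2J+l)/(16SJ):1\le l\le J\}$. Define
$$\chi_j(\nu)=e^{i2\pi p_j\nu}\,\overline{\zeta_{p_j}}/\sqrt S,\qquad R(\nu)=\prod_{j=1}^m\big(1+\theta\operatorname{Re}\chi_j(\nu)\big)\ge0 .$$
Put $Y_0=R-1$ and $Y_j=R\chi_j-\theta/2$ for $j\ge1$. Let $Z_j$ be the average of $Y_j$ over $\Theta$.

The vector $\frac S{2J}\sum_{\nu\in\Theta}R(\nu)f(\nu)$ has atomic norm at most $\frac S2(1+|Z_0|)$. Its entry at $p_j$ differs from $z_{p_j}$ by $\frac S2|Z_j|/\sqrt L$ in modulus. By (4), $\|e_p/\sqrt L\|_{\mathcal A}\le1$. Correcting the sampled entries thus gives a feasible vector of atomic norm at most
$$\frac S2\Big(1+\sum_{j=0}^m|Z_j|\Big).\tag{19}$$

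To bound the $Z_j$, take distinct $\nu,\nu'\in\Theta$ and integers $(a,b)\ne(0,0)$ with $|a|,|b|\le2$. The ratio $\nu/\nu'$ lies in $(2/3,3/2)\setminus\{1\}$. So $a\nu+b\nu'$ is a nonzero multiple of $1/(16SJ)$, of modulus at most $3/(4S)$. Its distance to $S^{-1}\mathbb Z$ is therefore at least $1/(16SJ)$.

A unimodular $S$-periodic sequence has Fourier coefficients of $\ell_1$-norm at most $\sqrt S$. Also $|\mathbb Ee^{i2\pi p_jt}|\le1/(2L|t|)$ for $0<|t|\le1/2$. It follows that
$$|\mathbb E\,\chi_j(\nu)^a\chi_j(\nu')^b|\le\alpha:=8S^{3/2}J/L,\qquad m\alpha=O(L^{-1/3}).\tag{20}$$

Expand $Y_j(\nu)\overline{Y_j(\nu')}$ into four terms. Each is a constant of modulus at most one times a product of at most $m$ independent factors. The $l$-th factor is a Laurent polynomial in $\chi_l(\nu),\chi_l(\nu')$ with exponents in $[-2,2]$. Its coefficients have $\ell_1$-norm at most $4$, and its constant term has modulus at most one.

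By (20), the mean of each factor is within $4\alpha$ of its constant term. If every factor is replaced by its constant term, the four terms cancel. Hence
$$|\mathbb E\,Y_j(\nu)\overline{Y_j(\nu')}|\le4\big((1+4\alpha)^m-1\big)=O(L^{-1/3}).$$
On the diagonal, (20) gives
$$\mathbb E|Y_j(\nu)|^2\le2+2(1+8/S+4\alpha)^m=O(L^{1/10}).$$

Therefore $\mathbb E|Z_j|^2=O(L^{1/10}/J+L^{-1/3})=O(L^{-1/3})$. Since $m\le L^{1/20}\log L$, we get
$$\mathbb E\sum_j|Z_j|=O\big((m+1)L^{-1/6}\big)\le1/3$$
for $L_0$ large. So (19) is below $S$ with conditional probability at least $2/3$. Recovery thus fails with probability at least $1/2>\delta$.

**Step 3: Conclusion.** If $L\ge\max\{L_0,S^{20}\}$, success requires both (18) and $M\ge\mu S\log L/320$. Otherwise $\log L=O(\log S)$, and (18) alone gives the theorem. ∎

## Appendix A. Proof of Lemma 1

Put $u_k=b_k/|b_k|$ and $N_0=(1-\epsilon)N$. If $N<N_1$, take $\Pi=I$ and let $\hat q$ be an interpolant given by (2). Then (10) is immediate, and (9) holds by (4) with $\kappa=n\lesssim1$. So assume that $N\ge N_1$, with $N_1$ large.

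Condition (2) gives no decay of $|Q|$ away from the $r_k$. We use the spare bandwidth $\epsilon N$ to create this decay.

Interpolating opposite signs at two points and applying Bernstein's inequality shows that
$$\|r_k-r_l\|_\infty\ge1/(\pi dN)\qquad(k\ne l).\tag{21}$$
Let $m=\lfloor\epsilon N/4\rfloor$ and $\omega(r)=\min\{1,N^2\operatorname{dist}(r)^2\}$. Define the Fejér kernel
$$\Lambda(t)=\prod_{i=1}^d\Big(\frac{\sin\pi(m+1)t_i}{(m+1)\sin\pi t_i}\Big)^2\in\mathcal P_m .$$
It satisfies $0\le\Lambda\le\Lambda(0)=1$, $\int\Lambda=(m+1)^{-d}$, $\int\Lambda^2\gtrsim\int\Lambda$, and
$$|\partial^\alpha\Lambda(t)|\lesssim N^{|\alpha|}\prod_i(1+N|t_i|)^{-2}\qquad(|\alpha|\le2).\tag{22}$$

### A.1 Step 1: Interpolating values and gradients

Interpolate $+1$ at $r_k$ and $-1$ at the other points by some $Q\in\mathcal P_{N_0}$ with $\|Q\|_\infty\le1$. Then $\ell_k=(1+\operatorname{Re}Q)/2$ takes values in $[0,1]$, and $\ell_k(r_l)=\delta_{kl}$. Each $r_l$ is an extremum, so $\nabla\ell_k(r_l)=0$. Define polynomials in $\mathcal P_N$ by
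$$\psi_{k0}(r)=\ell_k(r)\Lambda(r-r_k),\qquad\psi_{ki}(r)=\psi_{k0}(r)\,\frac N{2\pi m}\sin\big(2\pi m[r-r_k]_i\big),\quad1\le i\le d.$$

For a smooth function $P$, let $JP$ be the vector with entries $(JP)_{k0}=P(r_k)$ and $(JP)_{ki}=N^{-1}\partial_iP(r_k)$. Put $\Pi_0P=\sum_{k,i}(JP)_{ki}\psi_{ki}$. Then $J\Pi_0=J$. By (21) and (22), $\sum_k\Lambda(r-r_k)\lesssim1$, and so
$$\|\Pi_0P\|_\infty\lesssim\|JP\|_\infty,\qquad\|\Pi_0P\|_{L^1}\lesssim N^{-d}\|JP\|_1.\tag{23}$$

### A.2 Step 2: An interpolant with quadratic decay

Let $\mathcal K$ be the set of continuous $V\ge0$ for which some $Q\in\mathcal P_{N_0+3m}$ satisfies $|Q|\le V$ and $Q(r_k)=u_kV(r_k)$ for all $k$. This is a convex cone. It is closed under uniform limits because $\mathcal P_{N_0+3m}$ has finite dimension.

The cone contains $|P|$ for every $P\in\mathcal P_{3m}$. Indeed, choose unimodular $u_k'$ with $u_k'P(r_k)=u_k|P(r_k)|$, and multiply $P$ by an interpolant of the $u_k'$ given by (2).

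By (21), Proposition 1 applies at degree $N'=2\pi d^{3/2}N$. Use it with all signs equal to one, and let $W$ be one minus the real part of the resulting polynomial. Then
$$W\in\mathcal P_{N'},\qquad W(r_k)=0,\qquad0.01\,\omega\le W\le2 .$$
We claim that $1-c'W\in\mathcal K$ for some $c'\gtrsim1$.

Let $s=\lceil(N'+m)/m\rceil\lesssim1$, and take $N_1$ so large that $s\le m$. Every $\xi\in\mathbb Z^d$ with $\|\xi\|_\infty\le N'+m$ can be written as $sp+p'$, with integer vectors obeying $\|p\|_\infty,\|p'\|_\infty\le m$.

The function $g(\theta)=|1+e^{i\theta}|$ has Fourier coefficients
$$g_j=\frac{4(-1)^{j+1}}{\pi(4j^2-1)},$$
none of which vanish. For all $t,\theta,\theta'$, the cone $\mathcal K$ contains
$$r\mapsto\Lambda(r-t)\,g(2\pi p\cdot r+\theta)\,g(2\pi p'\cdot r+\theta').$$
Average over $\theta,\theta'$ with the nonnegative weight $1+\cos(s\theta+\theta'-\varphi)$. This shows that, for every phase $\varphi$, the cone contains
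$$r\mapsto\Lambda(r-t)\big(g_0^2+g_sg_1\cos(2\pi\xi\cdot r+\varphi)\big).\tag{24}$$

The real polynomial $B_t=\Lambda(\cdot-t)W\in\mathcal P_{N'+m}$ has $L^2$-norm $\lesssim N^{-d/2}$. By Cauchy–Schwarz, its Fourier coefficients have $\ell_1$-norm $\lesssim1$. Nonnegative combinations of (24) and of $\Lambda(\cdot-t)$ therefore give
$$\Lambda(\cdot-t)(1-cB_t)\in\mathcal K,$$
with $c\gtrsim1$ independent of $t$. Integrating over $t$ and dividing by $\int\Lambda$ proves the claim, with $c'=c\int\Lambda^2/\int\Lambda$.

Consequently there are $Q_1\in\mathcal P_{N_0+3m}$ and $c_1\gtrsim1$ with $Q_1(r_k)=u_k$ and $|Q_1|\le1-c_1\omega$.

### A.3 Step 3: Localization

Let $R\ge1$, and let $U$ be the union of the $\ell_\infty$-balls of radius $(R+1)/N$ about the $r_k$. Put $\chi=(m+1)^d\Lambda*1_U\in\mathcal P_m$. Then $0\le\chi\le1$ and $\int\chi=|U|$.

Where $\operatorname{dist}(r)\le1/N$, (22) gives $|\partial^\alpha(1-\chi)(r)|\lesssim N^{|\alpha|}/R$ for $|\alpha|\le2$. By Bernstein's inequality, $E=(1-\chi)Q_1$ obeys the same bounds there. In particular $\|\Pi_0E\|_\infty\lesssim1/R$ by (23). Define
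$$Q=\chi Q_1+\Pi_0E=Q_1-(E-\Pi_0E)\in\mathcal P_N .$$

If $\operatorname{dist}(r)\ge1/N$, the first expression gives $|Q(r)|\le1-c_1+C/R$. If $\operatorname{dist}(r)\le1/N$, we use the second. Since $J(E-\Pi_0E)=0$, Taylor's formula gives $|E-\Pi_0E|\le C\omega/R$ in that region. Fixing $R$ to be a large constant, we obtain
$$Q(r_k)=u_k,\qquad|Q|\le1-\tfrac12c_1\omega,\qquad\|Q\|_{L^1}\lesssim SN^{-d}.\tag{25}$$

### A.4 Step 4: The projection

Let $\hat q=Q$. Define an operator on $\mathcal P_N\cong\mathbb C^n$ by
$$\Pi P=\Pi_0P+\Big(\frac1S\sum_k\bar u_kP(r_k)\Big)(Q-\Pi_0Q).$$
Then $J\Pi=J$, and $\Pi P$ depends only on $JP$. So $\Pi$ is a projection. It fixes $Q$, and by (25) it also obeys (23).

Bernstein's inequality gives $\|J\hat v\|_\infty\lesssim\|v\|_*$. By (4) and (23),
$$\|\Pi v\|_2^2\le n\|\Pi\hat v\|_{L^1}\|\Pi\hat v\|_\infty\lesssim S\|v\|_*^2 .$$
This is the first bound in (9).

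For the second, (21) provides disjoint cubes $I_k\ni r_k$ of side $1/(\pi dN)$. The one-dimensional Sobolev inequality, applied in each coordinate, gives
$$|P(r_k)|^2\lesssim N^d\sum_{\alpha\in\{0,1\}^d}N^{-2|\alpha|}\int_{I_k}|\partial^\alpha P|^2 .$$
Sum over $k$ for $P=\hat v$ and for $P=N^{-1}\partial_i\hat v$, and use Parseval's identity. This yields $\|J\hat v\|_2\lesssim\|v\|_2$. Hence, by (4) and (23), $\|\Pi v\|_{\mathcal A}\lesssim\|J\hat v\|_1\lesssim\sqrt S\|v\|_2$.

Finally, let $\|v\|_*\le1$. The polynomial $\hat v-\Pi\hat v$ is bounded by $C$ and vanishes, together with its gradient, at each $r_k$. By Bernstein's inequality and Taylor's formula, it is bounded by $C\omega$. By duality,
$$\|(I-\Pi^H)f(r)\|_{\mathcal A}\le C\omega(r).$$
With (25), this proves (10) for $v=f(r)$ and a small $\gamma$. The left side of (10) is a seminorm, so (10) holds for all $v$. ∎

## Appendix B. Proof of Proposition 1

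We follow the kernel interpolation of [CF14] and track its dependence on $d$. Rescale by $x=\pi tr/2$. The periodic set of nodes $\mathcal Y=\frac{\pi t}2(\{r_k\}+\mathbb Z^d)$ is then separated by $D=\pi\sqrt d$ in $\ell_\infty$.

### B.1 The kernel

Let $F(s)=(\sin s/s)^4$ and $G(x)=\prod_iF(x_i)$. Then $G(x)=\mathbb E\cos(Z\cdot x)$, where the coordinates of $Z$ are independent sums of four independent uniform variables on $[-1,1]$.

For a real unit vector $\nu$, we have $\mathbb E(Z\cdot\nu)^2=4/3$ and $\mathbb E(Z\cdot\nu)^4\le3(4/3)^2$. Hence $\nabla^2G(0)=-\frac43I$ and, for $\beta\in\mathbb C^d$,
$$\|\nabla G\|_2\le1.155,\qquad|\partial_\nu^2G|\le\tfrac43,\qquad|\partial_\nu^2(\beta\cdot\nabla G)|\le\tfrac83\|\beta\|_2.\tag{26}$$
The product formula for the sine gives $F(s)\le e^{-2s^2/3}$ for $|s|\le\pi$, and $F\le\pi^{-4}$ elsewhere. Thus
$$0\le G(x)\le\exp\big(-\tfrac23\min\{\|x\|_2^2,\,0.81\}\big).\tag{27}$$

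The first three derivatives of $\sin^4s$ are bounded by $1.3$, $4$ and $12$. By Leibniz's rule, for $s>0$ and $j=1,2,3$, the quantity $s^4|F^{(j)}(s)|$ is at most, respectively,
$$1.3+\frac4s,\qquad4+\frac{10.4}s+\frac{20}{s^2},\qquad12+\frac{48}s+\frac{78}{s^2}+\frac{120}{s^3}.$$

Let $h(s)=1$ for $|s|<2.2$ and $h(s)=s^{-4}$ otherwise, and put $H(x)=\prod_ih(x_i)$. Then $|F^{(j)}|\le c_jh$ with $(c_0,c_1,c_2,c_3)=(1,\,3.12,\,12.9,\,61.3)$. Since $c_ic_j\le c_{i+j}$,
$$\|\nabla^jG\|_F\le d^{j/2}c_jH\qquad(0\le j\le3).\tag{28}$$

### B.2 Sums over the nodes

Given $x$, tile $\mathbb R^d$ by the cubes $x+D(j+[-\frac12,\frac12)^d)$, $j\in\mathbb Z^d$. Each cube contains at most one node. We use
$$2\sum_{l\ge1}(l-\tfrac12)^{-4}=\pi^4/3,\qquad2\sum_{l\ge2}(l-\tfrac12)^{-4}\le0.47,$$
and the fact that $D/2>2.2$ when $d\ge2$.

Suppose $y\in\mathcal Y$ and $\|x-y\|_\infty\le s\le0.9$. Every other node differs from $y$ by at least $D$ in some coordinate. Sum over the choice of this coordinate and over the cubes. This gives
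$$\sum_{y'\ne y}H(x-y')\le d\Big[\frac1{(D-s)^4}+\frac1{(D+s)^4}+\frac{0.47}{D^4}\Big]\Big(1+\frac1{3d^2}\Big)^{d-1}\le\frac{\psi(s)}d,\tag{29}$$
where
$$\psi(s)=e^{1/12}\big[(\pi-s)^{-4}+(\pi+s)^{-4}+0.47\pi^{-4}\big].$$
The function $\psi$ is convex and increasing on $[0,0.9]$, with $\psi(0)\le0.0276$ and $\psi(0.9)\le0.0524$.

For arbitrary $x$, after omitting at most one node,
$$\sum_{y'}G(x-y')\le0.182,\qquad\sum_{y'}\|\nabla G(x-y')\|_2\le0.7\sqrt d.\tag{30}$$
For $d\ge2$, omit the central cube. The remaining sum of $H$ is at most $(1+\frac1{3d^2})^d-1\le e^{1/6}-1<0.182$, and (28) applies.

For $d=1$, omit a nearest node. The others lie at distances at least $l\pi/2$, $l=1,2,\dots$. The two sums are then at most $16/90$ and $(1.3+8/\pi)\cdot16/90<0.7$.

### B.3 Choice of the coefficients

With coefficients that are periodic along $\mathcal Y$, put
$$Q(x)=\sum_{y\in\mathcal Y}\big(\alpha_yG(x-y)+\beta_y\cdot\nabla G(x-y)\big).$$
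The spectrum of $G$ lies in $[-4,4]^d$, so $r\mapsto Q(\pi tr/2)$ belongs to $\mathcal P_t$ by Poisson summation.

Let $a=\max|\alpha_y|$ and $b=\sqrt d\max\|\beta_y\|_2$. By (28) and (29), within distance $s\le0.9$ of $y$ the terms $y'\ne y$ contribute at most
$$d^{j/2-1}(c_ja+c_{j+1}b)\,\psi(s)\tag{31}$$
to $\|\nabla^jQ\|_F$, for $j=0,1,2$. In particular,
$$|Q(y)-\alpha_y|\le0.0276a+0.0862b,\qquad\sqrt d\,\big\|\tfrac34\nabla Q(y)+\beta_y\big\|_2\le0.0646a+0.268b .$$

So the map $(\alpha,\beta)\mapsto(Q(y),-\frac34\nabla Q(y))_y$ is within $1/3$ of the identity in the norm $\max\{a,b\}$, and it is invertible. Choose the coefficients so that $Q(y)=u_y$ and $\nabla Q(y)=0$ at every node. The last display gives $b\le0.0883a$ and $|\alpha_y-u_y|\le0.0353a$. Hence
$$a\le1.037,\qquad|\alpha_y-u_y|\le0.037,\qquad b\le0.092 .$$

### B.4 Bounding $|Q|$

Fix a node $y$. The function $E=Q-u_yG(\cdot-y)$ vanishes at $y$ together with its gradient. For a unit vector $\nu$ and $0\le s\le0.9$, (26) and (31) give
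$$|\partial_\nu^2E(y+s\nu)|\le\tfrac43(0.037)+\tfrac83(0.092)+(12.9a+61.3b)\psi(s)\le0.3+19.1\,\psi(s).$$
By Taylor's formula with integral remainder and the convexity of $\psi$,
$$|E(y+s\nu)|\le s^2\Big(0.15+19.1\Big(\frac{\psi(0)}3+\frac{\psi(0.9)}6\Big)\Big)\le0.5s^2 .$$
By (27), $G(s\nu)\le1-0.51s^2$ in this range. Thus $|Q(y+s\nu)|\le1-0.01s^2$.

If $x$ is at Euclidean distance at least $0.9$ from all nodes, then (26), (27) and (30) give
$$|Q(x)|\le1.037\,(0.583+0.182)+0.092\,(1.155+0.7)<0.97 .$$
The distance from $x$ to $\mathcal Y$ equals $\frac{\pi t}2\operatorname{dist}(r)\ge t\operatorname{dist}(r)$, so these two bounds prove the proposition. ∎
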